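\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\ff}{{}^{\omega}2}
\newcommand{\fff}{{}^{<\omega}2}
\newcommand{\Fs}{\ensuremath{F_\sigma}}
\newcommand{\Fsd}{\ensuremath{F_{\sigma\delta}}}
\newcommand{\Gd}{\ensuremath{G_\delta}}
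\newcommand{\Gds}{\ensuremath{G_{\delta\sigma}}}
\newcommand{\step}[1]{\medskip\noindent{\bfseries\boldmath #1:}}

\begin{document}

\title[Farah's question on $F_{\sigma\delta}$ filters]
{A negative answer to Farah's question on $F_{\sigma\delta}$ filters,
with an application to thin sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Farah asked whether every \Fsd{} ideal is determined by countably many
closed approximations, as \Fs{} ideals and analytic P-ideals are. We show
in ZFC that the answer is no. In fact there is an \Fsd{} filter that is
not included in any proper filter so determined, and that cannot be
covered by countably many closed families in which any two sets have
infinite intersection. As an application we obtain a proper \Fsd{}
subgroup of the reals, defined by the convergence of a trigonometric
sequence along a filter, that cannot be covered by countably many sets
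$A$ with $A+A$ nowhere dense.
\end{abstract}

\maketitle

\section{Introduction}

We begin with notation. A natural number $k$ is identified with
$\{0,\dots,k-1\}$, and $X\sub^*Y$ means that $X\sm Y$ is finite. The power
set $\CP(\Omega)$ of a countable set carries the product topology of
${}^\Omega2$. For $r\in\fff$ we put $\CO_r=\{q\in\ff:r\sub q\}$. An \Fsd{}
set is a countable intersection of \Fs{} sets; its complement is \Gds.

All filters are on countably infinite sets, contain the cofinite sets, and
are proper. A family of sets is \emph{monotone} if it is closed under
supersets, \emph{invariant} if it is closed under finite changes, and
\emph{linked} if any two of its members, distinct or not, have infinite
intersection. The monotone hull of a closed family is closed, by
compactness. Hence every monotone \Fs{} family is a countable union of
closed monotone families. Taking complements turns filters into ideals and
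monotone families into hereditary ones.

The \Fs{} filters have simple combinatorial descriptions. Mazur \cite{M}
represents their dual ideals by lower semicontinuous submeasures. Laflamme
(\cite{L1}, \cite[Lemma 1.1]{L2}) shows that for every \Fs{} filter $\CF$
and every $g\in{}^\omega\omega$ there are consecutive intervals $I_k$ and
finitely many sets $a^k_i\sub I_k$ for each $k$, such that
\begin{equation}\label{laf}
\begin{array}{l}
\text{for each $k$, any $g(k)$ of the sets $a^k_i$ have a common point, and}\\
\text{each $Y\in\CF$ includes some $a^k_i$ for all but finitely many $k$.}
\end{array}
\end{equation}
His results in \cite{L2} on the evasion number and on $\CN$-sets rest on
this description. Solecki \cite{S} found a representation by submeasures
for analytic P-ideals, and these are all \Fsd. For \Fsd{} ideals in
general, Farah \cite{F1} proposed the following description, which we state
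for filters.

\begin{defn}
A closed monotone family $\CK$ is a \emph{closed approximation} to a filter
$\CF$ if every member of $\CF$ almost includes a member of $\CK$. The
filter is \emph{countably $d$-determined} if it has closed approximations
$\CK_n$, $n\in\omega$, such that
\[
\CF=\{Y:(\forall n)(\exists Y_1,\dots,Y_d\in\CK_n)\;
   Y_1\cap\dots\cap Y_d\sub^*Y\}.
\]
A countably $1$-determined filter is called a \emph{Farah filter}.
\end{defn}

Thus a filter on $\omega$ is Farah when it has the form
$\{Y:(\forall n)(\exists k)\;Y\cup k\in\CK_n\}$ with each $\CK_n$ closed
and monotone. The duals of \Fs{} ideals, of analytic P-ideals and of the
ideal of nowhere dense sets of rationals are countably $d$-determined for
every $d$. Farah proved from forcing axioms that isomorphisms between
quotient algebras over such ideals have continuous liftings (\cite{F1},
\cite{F2}), and he asked whether every \Fsd{} ideal is of this kind. The
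weakest form of the question, for $d=1$, is taken up in \cite{H} and
\cite{HM}. There a countable intersection of hereditary \Fs{} families is
called \emph{weakly Farah}, and it is also asked whether every \Fsd{} ideal
is weakly Farah. Recently He, Zhuang and Zhou \cite{HZZ} showed that weakly
Farah ideals are Farah.

We show that all of these forms have a negative answer, even if one is
allowed to enlarge the filter.

\begin{theorem}\label{main}
There are filters $\CF_0\sub\CF$ with the following properties.
\begin{enumerate}
\item $\CF$ is \Fsd{} and is not included in any Farah filter.
\item $\CF_0$ is a Farah filter and cannot be covered by countably many
closed linked families.
\end{enumerate}
\end{theorem}

Part (2) separates $d=1$ from $d=2$. It also shows that \eqref{laf} can
fail for an \Fsd{} filter when $g$ is constantly $2$. With $g$ constantly
$1$, it holds for every filter with the Baire property, by Talagrand's
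characterization of meager filters \cite{T}.

We need the following known Lemma. The equivalence of (1) and (3) is from
\cite{HM}, and their equivalence with (2) is the result of \cite{HZZ} just
quoted. We include a short proof.

\begin{lem}\label{equiv}
For a filter $\CF$ on $\omega$ the following are equivalent.
\begin{enumerate}
\item $\CF$ is a Farah filter.
\item $\CF$ is a countable intersection of monotone \Fs{} families.
\item $\CF$ is a countable intersection of invariant monotone \Fs{}
families.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (1) implies (2). Suppose that $\CF=\bigcap_n\CH_n$ as in (2), and
put
\[
\CH_{n,k}=\{Y:(\exists l>k)\;(Y\cup l)\sm k\in\CH_n\}.
\]
These families are invariant, monotone and \Fs, and each includes $\CF$.
Let $Y$ belong to all of them. Choose $0=k_0<k_1<\cdots$ so that
$(Y\cup k_{j+1})\sm k_j\in\CH_n$ whenever $n\le j$. For $i<2$ let $Y_i$ be
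the union of $Y$ and the intervals $[k_j,k_{j+1})$ with $j\equiv i\pmod2$.
By monotonicity each $Y_i$ belongs to every $\CH_n$. So
$Y=Y_0\cap Y_1\in\CF$, and (3) holds.

To get (1) from (3), write a nonempty invariant monotone \Fs{} family as
$\CH=\bigcup_j\CC_j$, with each $\CC_j$ closed and monotone. Then
$\CK=\bigcup_j\{Y\in\CC_j:j\sub Y\}$ is closed and monotone, and
$\CH=\{Y:(\exists k)\;Y\cup k\in\CK\}$.
\end{proof}

In particular every countably $d$-determined filter is Farah, since it
satisfies (2).

\section{\Fsd{} filters that are not Farah}

We first give a small example that already answers Farah's question and
shows one of the ideas behind Theorem \ref{main}. It is most naturally
stated for an ideal.

For $X\sub{}^{<\omega}\omega$ let $h(X)$ be the supremum of those $n$ for
which there is a map $e:{}^{<n}2\to X$ such that $s\sub s'$ if and only if
$e(s)\sub e(s')$. This is essentially the Horton--Strahler number of $X$.

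\begin{prop}\label{small}
The family
\[
\CI=\{X\sub{}^{<\omega}\omega: h(X)<\infty
 \text{ and $X$ includes no infinite chain}\}
\]
is an \Fsd{} ideal, and it is not a countable intersection of hereditary
\Fs{} families.
\end{prop}

\begin{proof}
In any colouring of ${}^{<p+p'+1}2$ with two colours there is a copy of
${}^{<p+1}2$ in the first colour or a copy of ${}^{<p'+1}2$ in the second.
This follows by induction on $p+p'$, by looking at the colour of the root
and at the two subtrees above it. Hence $h(X\cup X')\le h(X)+h(X')$, and
$\CI$ is an ideal.

The condition $h(X)\le j$ is closed. Write $X_t=\{s\in X:t\sub s\}$. We
claim that if $h(X)<\infty$, then $X$ includes an infinite chain if and only
if
\begin{equation}\label{spine}
(\exists t\in X)(\exists j)\;\bigl[\,h(X_t)\le j\text{ and }
 h(X_s)\ge j\text{ for infinitely many }s\in X_t\,\bigr].
\end{equation}
Along an infinite chain the numbers $h(X_s)$ do not increase, so they are
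eventually constant, and \eqref{spine} follows. Conversely, the nodes $s$
in \eqref{spine} form a chain, because two incomparable ones together with
$t$ would give $h(X_t)\ge j+1$. Condition \eqref{spine} is \Gds, so $\CI$
is \Fsd.

Suppose that $\CI=\bigcap_n\CH_n$ with each $\CH_n$ hereditary and \Fs. No
branch $B_x=\{x\rest k:k\in\omega\}$ belongs to $\CI$. By the Baire
category theorem there are $n$ and $t$ such that the $x$ with
$B_x\notin\CH_n$ are dense among the extensions of $t$. Write
$\CH_n=\bigcup_j\CK_j$ with each $\CK_j$ closed and hereditary. For each
$j$ pick such an $x_j$ extending $t\cat j$. As $\CK_j$ is closed, some
finite $C_j\sub B_{x_j}$ is not in $\CK_j$. Then $X=\bigcup_jC_j$ is not in
$\CH_n$. But $X$ includes no infinite chain and $h(X)\le2$, so $X\in\CI$.
This is a contradiction.
\end{proof}

The ideal $\CI$ is included in the \Fs{} ideal $\{X:h(X)<\infty\}$. To rule
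out all Farah extensions we attach two complementary sets to each branch,
and arrange that any Farah extension contains both sets for some branch.
The sets come from the classical construction of a perfect independent
family. For the ideals generated by such families see \cite{GH}.

Let $\Omega_k$ be the finite set of all functions $\sigma:{}^k2\to2$, and
let $\Omega=\bigcup_k\Omega_k$. Our filters will be on $\Omega$. Put
$L_k=({}^k2\times2)\cup\{*\}$. For $z\in\prod_kL_k$ define $F_z\sub\Omega$
by
\[
F_z\cap\Omega_k=
\begin{cases}
\{\sigma\in\Omega_k:\sigma(t)=\epsilon\}&\text{if }z(k)=(t,\epsilon),\\
\Omega_k&\text{if }z(k)=*.
\end{cases}
\]
In the first case we say that $z$ \emph{uses} the node $t$. The map
$z\mapsto F_z$ is continuous.

Fix an injection $c:\bigcup_n\prod_{k<n}L_k\to\omega$ with $c(s)\ge|s|$ for
all $s$. For $r\in\fff$ define the \emph{gate}
\[
g(r,s)=r\cat1\cat0^{c(s)}\cat1 .
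\]
It has length greater than $|s|$. For fixed $r$ the gates are pairwise
incomparable.

\begin{defn}\label{path}
A \emph{path with root $r$} is an element $z$ of $\prod_kL_k$ built in
stages as follows. Start with $n_0=0$. At stage $j$ we have $n_j<\omega$
and $z\rest n_j$, and we put $g_j=g(r,z\rest n_j)$. Choose
$q_j\in\CO_{g_j}$, a sign $\epsilon_j\in2$, and $n_{j+1}$ with
$|g_j|<n_{j+1}\le\omega$. Let
\[
z(k)=
\begin{cases}
*&\text{if }n_j\le k<|g_j|,\\
(q_j\rest k,\epsilon_j)&\text{if }|g_j|\le k<n_{j+1}.
\end{cases}
\]
If $n_{j+1}=\omega$ the construction stops, and $z$ \emph{settles on}
$q_j$. If it never stops, $z$ is \emph{restless}.
\end{defn}

Let $Z_r$ be the set of paths with root $r$. Each stage begins with a
nonempty run of $*$'s of prescribed length. So the stages can be read off
from $z$ from left to right, and any violation of the rules shows on a
finite initial segment. Hence $Z_r$ is compact. The paths with root
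$\emptyset$ that choose $q_j=g_j\cat0^\omega$ at every stage form a compact
subset $Z^0$ of $Z_\emptyset$. They can settle only on points of the
countable set $Q$ of eventually zero sequences.

\begin{lem}\label{ad}
Let $z$ and $z'$ be paths and let $q\in\ff$.
\begin{enumerate}
\item If $z$ settles on $q$, it uses $q\rest k$ for all but finitely many
$k$. Otherwise it uses $q\rest k$ for only finitely many $k$.
\item If $z\ne z'$ and infinitely many nodes are used by both, then $z$ and
$z'$ settle on the same point.
\end{enumerate}
\end{lem}

\begin{proof}
The nodes used at stage $j$ extend $g_j$, and these gates are pairwise
incomparable. So all the initial segments of $q$ that $z$ uses belong to a
single stage. This gives (1).

If one of $z,z'$ settles, then (2) follows from (1). Suppose both are
restless, with roots $r$ and $r'$. All stages are finite, so the common
nodes give pairs of comparable gates $g(r,z\rest n)$ and
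$g(r',z'\rest n')$ with both $n$ and $n'$ arbitrarily large. Let
$p=\max(|r|,|r'|)$ and take $n,n'>p$. Among the first $p+1$ coordinates,
the last $1$ of the first gate is in position $|r|$, and that of the second
is in position $|r'|$. Hence $r=r'$, and then $z\rest n=z'\rest n'$. As $n$
can be arbitrarily large, $z=z'$.
\end{proof}

For a tuple $a=(z_0,\dots,z_{m-1})$ of paths, $m\ge1$, put
$F_a=\bigcap_{i<m}F_{z_i}$. Say that $a$ has a \emph{conflict at level $k$}
if, for some $t$, both $(t,0)$ and $(t,1)$ occur among the $z_i(k)$. If it
has none, then $F_a\cap\Omega_k\ne\emptyset$.

\begin{defn}\label{filter}
Let $b\sub\ff$ be finite. A tuple $a$ of paths is a \emph{$b$-witness} for
$Y\sub\Omega$ if
\begin{enumerate}
\item $a$ has conflicts at only finitely many levels,
\item $F_a\sub^*Y$, and
\item no entry of $a$ settles on a point of $b$.
\end{enumerate}
Let $\CF$ be the family of all $Y$ that have a $b$-witness for every finite
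$b\sub\ff$. Let $\CF_0$ be the family of all $Y$ that have a $b$-witness
with entries in $Z^0$ for every finite $b\sub Q$.
\end{defn}

\begin{proof}[Proof of Theorem \ref{main}]
We verify in turn the properties of $\CF$ and $\CF_0$.

\step{$\CF_0\sub\CF$ are filters}
A $(b\cap Q)$-witness with entries in $Z^0$ is a $b$-witness, so
$\CF_0\sub\CF$. If $z$ is restless, then $(z)$ is a $b$-witness for $F_z$
for every $b$. Thus $F_z\in\CF$, and $F_z\in\CF_0$ if $z\in Z^0$. Both
families are invariant and monotone. By condition (1) of Definition
\ref{filter}, they contain only infinite sets.

Let $Y,Y'\in\CF$ and let $b$ be finite. Take a $b$-witness $a$ for $Y$. Let
$b'$ consist of $b$ and the points on which entries of $a$ settle, and take
a $b'$-witness $a'$ for $Y'$. By Lemma \ref{ad}, an entry of $a$ and an
entry of $a'$ are either equal or use only finitely many common nodes. So
the concatenation of $a$ and $a'$ has finitely many conflicts, and it is a
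$b$-witness for $Y\cap Y'$. The same argument applies to $\CF_0$.

\step{$\CF_0$ is Farah}
From now on we also write $b$ for a finite sequence of points of $\ff$, and
identify it with its range where convenient. Put
$P_n=\CP(\Omega)\times(\ff)^n$. Given a tuple of roots
$\bar r=(r_0,\dots,r_{m-1})$ and $l\in\omega$, let $C(n,\bar r,l)$ be the
set of all $(Y,b,a)\in P_n\times\prod_{i<m}Z_{r_i}$ such that, for every
$k\ge l$,
\begin{itemize}
\item $a$ has no conflict at level $k$,
\item $F_a\cap\Omega_k\sub Y$, and
\item no entry of $a$ uses $q\rest k$ for any $q\in b$.
\end{itemize}
These countably many sets are compact. By Lemma \ref{ad}(1), $a$ is a
$b$-witness for $Y$ exactly when $(Y,b,a)$ belongs to one of them.

Since $Z^0$ is compact, it follows that for fixed $b$ the sets having a
$b$-witness with entries in $Z^0$ form a monotone \Fs{} family. As $Q$ is
countable, $\CF_0$ is Farah by Lemma \ref{equiv}.

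\step{$\CF$ is \Fsd}
The compact sets just described also show that
\[
N_n=\{(Y,b)\in P_n:Y\text{ has no $b$-witness}\}
\]
is \Gd. The complement of $\CF$ is the union of the projections of the sets
$N_n$. In general such a projection is only analytic. Here, however, a
suitable $b$ can be computed from $Y$, one point at a time.

\begin{claim}\label{select}
For each $n$ there is a countable family $\Gamma_n$ of continuous maps from
\Gd{} subsets of $P_n$ into $\ff$ with the following property. Suppose that
$(Y,b)\in P_n\sm N_n$, that $b^*$ is finite, and that $Y$ has no
$b^*$-witness. Then for some $\gamma\in\Gamma_n$ the value $\gamma(Y,b)$ is
defined and belongs to $b^*\sm b$.
\end{claim}

\begin{proof}
Fix one of the sets $C=C(n,\bar r,l)$, a clopen set
$U\sub\prod_{i<m}Z_{r_i}$, an index $i<m$, and $p\in\omega$. There are
countably many such choices, and each will give one map $\gamma$. Write
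$C_{Y,b}=\{a:(Y,b,a)\in C\}$.

For a node $t$ with $|t|\ge p$, let $V_t$ be the set of $(Y,b)\in P_n$ such
that the $i$-th entry of every $a\in C_{Y,b}\cap U$ uses $t\rest k$ for all
$k$ with $p\le k\le|t|$. The complement of $V_t$ is the projection of a
compact set, so $V_t$ is open. Therefore
\[
D=\{(Y,b):C_{Y,b}\cap U\ne\emptyset\}\cap
   \bigcap_{k\ge p}\ \bigcup_{t\in{}^k2}V_t
\]
is \Gd, the first set on the right being closed. For $(Y,b)\in D$ and
$k\ge p$ there is exactly one $t\in{}^k2$ with $(Y,b)\in V_t$, and these
nodes form a chain. Let $\gamma(Y,b)$ be their union. Since
$\gamma^{-1}(\CO_t)=D\cap V_t$ for $|t|\ge p$, the map $\gamma$ is
continuous on $D$. Let $\Gamma_n$ consist of all these maps.

Now let $Y$, $b$ and $b^*$ be as in the statement, and choose $C$ with
$C_{Y,b}\ne\emptyset$. Every $a\in C_{Y,b}$ is a $b$-witness for $Y$ but
not a $b^*$-witness, so it has an entry that settles on a point of $b^*$.
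Thus the nonempty compact set $C_{Y,b}$ is covered by the countably many
closed sets
\[
\{a:\text{the $i$-th entry of $a$ uses $q\rest k$ for all }k\ge p\},
\qquad i<m,\ q\in b^*,\ p\in\omega .
\]
By the Baire category theorem, one of them includes a nonempty set
$C_{Y,b}\cap U$ with $U$ clopen. The map given by $C,U,i,p$ satisfies
$\gamma(Y,b)=q\in b^*$. Finally $q\notin b$, because the members of
$C_{Y,b}$ are $b$-witnesses.
\end{proof}

For a finite, possibly empty, sequence
$\bar\gamma=(\gamma_0,\dots,\gamma_{n-1})$ with $\gamma_i\in\Gamma_i$,
define partial maps by
\[
b_0(Y)=\emptyset,\qquad b_{i+1}(Y)=b_i(Y)\cat\gamma_i(Y,b_i(Y)).
\]
By induction each $b_i$ is continuous and has a \Gd{} domain. Hence
\[
E_{\bar\gamma}=\{Y:b_n(Y)\text{ is defined and }(Y,b_n(Y))\in N_n\}
\]
is \Gd, and it is disjoint from $\CF$.

Conversely let $Y\notin\CF$, and fix a finite $b^*$ for which $Y$ has no
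$b^*$-witness. As long as $(Y,b_i(Y))\notin N_i$, the Claim provides a
$\gamma_i\in\Gamma_i$ that appends a new point of $b^*$ to $b_i(Y)$. This
can happen at most $|b^*|$ times, so $Y\in E_{\bar\gamma}$ for some
$\bar\gamma$. The complement of $\CF$ is therefore the union of the
countably many \Gd{} sets $E_{\bar\gamma}$.

\step{No Farah filter includes $\CF$}
Suppose that $\CG\supseteq\CF$ is a Farah filter. By Lemma \ref{equiv},
$\CG=\bigcap_n\CH_n$ with each $\CH_n$ invariant, monotone and \Fs. For
$q\in\ff$ and $\epsilon\in2$ put
\[
G_{q,\epsilon}=\bigcup_k\{\sigma\in\Omega_k:\sigma(q\rest k)=\epsilon\}.
\]
The sets $G_{q,0}$ and $G_{q,1}$ are disjoint, so for every $q$ at least
one of them is not in $\CG$. By the Baire category theorem there are
$\epsilon$, $n$ and $r$ such that
$R=\{q:G_{q,\epsilon}\notin\CH_n\}$ is dense in $\CO_r$. Write
$\CH_n=\bigcup_j\CK_j$ with each $\CK_j$ closed and monotone.

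We build a restless path $z$ with root $r$. At stage $j$ the gate $g_j$
extends $r$, so we can choose $q_j\in R\cap\CO_{g_j}$. Let
$\epsilon_j=\epsilon$. For $l>|g_j|$ put
\[
Y_{j,l}=G_{q_j,\epsilon}\cup\bigcup\{\Omega_k:k<|g_j|\text{ or }k\ge l\}.
\]
As $l\to\infty$, these sets converge to a finite modification of
$G_{q_j,\epsilon}$. The limit is not in $\CH_n$, by invariance, and so it
is not in the closed family $\CK_j$. Choose a finite $n_{j+1}>|g_j|$ with
$Y_{j,n_{j+1}}\notin\CK_j$. This completes stage $j$.

For every $j$ we have $F_z\sub Y_{j,n_{j+1}}$, and so $F_z\notin\CK_j$.
Hence $F_z\notin\CH_n$. But $z$ is restless, so $F_z\in\CF\sub\CH_n$. This
is a contradiction.

\step{Countably many closed linked families do not cover $\CF_0$}
Let $\CC_j$, $j\in\omega$, be closed and linked. We build a restless
$z\in Z^0$ with $F_z$ in none of them. At stage $j$ put
$q_j=g_j\cat0^\omega$. For $\epsilon\in2$ let $z^\epsilon$ be the path that
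extends $z\rest n_j$ and settles on $q_j$ at this stage, with sign
$\epsilon$. The set $F_{z^0}\cap F_{z^1}$ is finite, so we can choose
$\epsilon_j$ with $F_{z^{\epsilon_j}}\notin\CC_j$. By continuity there is a
finite $n_{j+1}>|g_j|$ such that $F_{z'}\notin\CC_j$ for every $z'$ that
agrees with $z^{\epsilon_j}$ below $n_{j+1}$. This completes stage $j$.

The resulting path satisfies $F_z\in\CF_0\sm\bigcup_j\CC_j$.
\end{proof}

\begin{cor}\label{conseq}
The Farah filter $\CF_0$ is not included in any countably $2$-determined
filter, and \eqref{laf} fails for it when $g$ is constantly $2$. In
particular, neither $\CF_0$ nor $\CF$ is included in an \Fs{} filter or in
an analytic P-filter.
\end{cor}

\begin{proof}
Identify $\Omega$ with $\omega$. Suppose that the approximations $\CK_n$
show a filter $\CG$ to be countably $2$-determined. Since
$\emptyset\notin\CG$, some $\CK_n$ is linked. Then the closed linked
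families $\{Y:Y\cup k\in\CK_n\}$, $k\in\omega$, cover $\CG$, and so
$\CF_0\not\sub\CG$. Similarly, \eqref{laf} with $g$ constantly $2$ would
cover $\CF_0$ by the closed linked families
$\{Y:(\forall k\ge l)(\exists i)\;a^k_i\sub Y\}$, $l\in\omega$. Finally,
\Fs{} filters and analytic P-filters are countably $2$-determined
\cite{F1}.
\end{proof}

We end this section by locating the point at which Farah's description
fails. It becomes correct for all \Fsd{} filters if the closed family is
allowed to depend on the initial segment that is being changed. The
argument is a standard use of Baire category.

\begin{prop}
A filter $\CG$ on $\omega$ is \Fsd{} if and only if there are closed
monotone families $\CK_{n,s}$, for $n\in\omega$ and $s\in\fff$, such that
\[
\CG=\{Y:(\forall n)(\exists k)\;Y\cup k\in\CK_{n,Y\rest k}\},
\]
where $Y\rest k$ is the characteristic function of $Y$ restricted to $k$.
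\end{prop}

\begin{proof}
Any family of this form is \Fsd. Conversely, write
$\CG=\bigcap_n\bigcup_k\CC_{n,k}$, with the $\CC_{n,k}$ closed and
increasing in $k$. Let $[Y]$ be the compact space of supersets of $Y$. For
$n,l\in\omega$ and $u\sub l$, say that $Y$ \emph{passes} $(n,l,u)$ if there
are $k\ge l$ and $v\sub k$ such that $Y\cap k\sub v$,
$v\cap l=(Y\cup u)\cap l$, and
\[
v\cup(Y'\sm k)\in\CC_{n,k}\quad\text{for all }Y'\in[Y].
\]
If $Y\in\CG$ then $[Y]\sub\CG$, and $Y$ passes every triple by the Baire
category theorem in $[Y]$. If $Y$ passes every triple, then $\CG\cap[Y]$ is
comeager in $[Y]$. The map $Y'\mapsto Y\cup(\omega\sm Y')$ is a
homeomorphism of $[Y]$, so $Y$ is then the intersection of two members of
$\CG$, and $Y\in\CG$.

For a fixed triple, a fixed $k$ and a fixed value of $Y\rest k$, the
requirement on $Y\sm k$ is a finite union of closed monotone conditions.
Enumerating the triples gives the families $\CK_{n,s}$.
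\end{proof}

Theorem \ref{main} shows that the lifting theorems of \cite{F1} and
\cite{F2} do not cover all \Fsd{} ideals. We do not know whether their
conclusion holds for the duals of $\CF_0$ and $\CF$.

\section{Trigonometric sequences and thin subgroups}

Here we transfer part (2) of Theorem \ref{main} to subgroups of $\bR$. We
use two classical kinds of thin sets (see \cite{B} and \cite{BKR}).

\begin{defn}
A set $A\sub\bR$ is an \emph{$\CN$-set} if there are reals $a_n\ge0$ with
$\sum_{n\ge1}a_n=\infty$ such that $\sum_{n\ge1}a_n|\sin\pi nx|<\infty$ for
all $x\in A$. It is an \emph{Arbault set} if there is a strictly increasing
sequence of natural numbers $n_k$ such that $\sin\pi n_kx\to0$ for all
$x\in A$.
\end{defn}

Write $\|x\|$ for the distance from $x$ to the nearest integer. Every
proper \Fs{} subgroup of $\bR$ is a countable union of sets $A$ with $A+A$
nowhere dense, namely of compact sets. By the Denjoy--Lusin theorem, every
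$\CN$-set is included in such a subgroup. An Arbault set is also covered by
countably many sets with nowhere dense sums, namely the sets
$\{x:(\forall k\ge l)\;\|n_kx\|\le1/8\}$.

Laczkovich \cite{La} constructed a proper Borel subgroup of $\bR$ that has
no such cover. Part (2) of Theorem \ref{main} is an analogue of his result
for filters. It yields a group with the same property that is \Fsd, like
the groups defining Arbault sets, and is given by the same kind of formula.
We identify $\Omega$ with $\omega$.

\begin{prop}
The set
\[
G=\{x\in\bR:\sin(\pi(k+1)!\,x)\to0\text{ along }\CF_0\}
\]
is a proper \Fsd{} subgroup of $\bR$, and it cannot be covered by countably
many sets $A$ with $A+A$ nowhere dense. In particular, it cannot be covered
by countably many $\CN$-sets and Arbault sets.
\end{prop}

\begin{proof}
Clearly $G$ is a group and $\bQ\sub G$. Every $x\in[0,1]$ has an expansion
\[
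x=\sum_{k\ge0}\frac{d_k}{(k+2)!},\qquad d_k\in\{0,\dots,k+1\}.
\]
The expansions with $d_k=0$ for all $k<l$ fill the interval
$[0,1/(l+1)!]$, and therefore
\begin{equation}\label{digits}
\Bigl\|(k+1)!\,x-\frac{d_k}{k+2}\Bigr\|\le\frac1{k+2}.
\end{equation}
Taking $d_k=\lfloor(k+2)/2\rfloor$ gives a point outside $G$. On the
irrationals, the digits $d_k(x)$ of the fractional part of $x$ are
continuous functions of $x$. By \eqref{digits}, an irrational $x$ lies in
$G$ exactly when
\[
\{k:\|d_k(x)/(k+2)\|<1/n\}\in\CF_0\quad\text{for every }n\ge1 .
\]
So $G\sm\bQ$ is \Fsd, and so is $G$.

Suppose that $G\sub\bigcup_jA_j$ with each $A_j+A_j$ nowhere dense. Since
$\overline{A}+\overline{A}\sub\overline{A+A}$, we may assume that the $A_j$
are closed. For $Y\sub\omega$ let $K_Y$ be the set of sums of expansions
with $d_k=0$ for all $k\in Y$. For $j,l\in\omega$ and $u\in\bQ$ put
\[
\CC_{j,l,u}=\{Y:u+K_{Y\cup l}\sub A_j\}.
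\]
This family is closed. Indeed, if $Y_i\to Y$, then each point of
$K_{Y\cup l}$ is the limit of the points of $K_{Y_i\cup l}$ obtained from
it by replacing the digits indexed by $Y_i$ with $0$.

If $Y\in\CF_0$, then $K_Y\sub G$ by \eqref{digits}. The Baire category
theorem, applied in the compact space of digit sequences that vanish on
$Y$, puts $Y$ in some $\CC_{j,l,u}$. So these countably many families cover
$\CF_0$, and by Theorem \ref{main} one of them is not linked. Choose
$Y,Y'\in\CC_{j,l,u}$ and $l'\ge l$ with $Y\cap Y'\sub l'$. A digit sequence
that vanishes below $l'$ is the sum of one that vanishes on $Y\cup l$ and
one that vanishes on $Y'\cup l$. Hence
\[
A_j+A_j\supseteq 2u+K_{Y\cup l}+K_{Y'\cup l}
\supseteq 2u+[0,1/(l'+1)!],
\]
which contradicts the choice of $A_j$.
\end{proof}

\end{document}
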